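# On the Convergence of Gradient Learning in Auctions with Affiliated and Common Values

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove that independent gradient learners find the canonical Bayes–Nash equilibrium of the first-price auction in the symmetric model of Milgrom and Weber. The result allows any number of buyers, affiliated signals with any smooth positive density, interdependent or common values, and risk aversion. It also holds for all-pay auctions with independent or moderately affiliated signals, and for pay-as-bid and all-pay position auctions. Each buyer runs projected gradient ascent on monotone bid functions, with a common step size and a cap on how many types may pool at one bid. The buyers may start from arbitrary, different strategies and may receive only bandit feedback. After a number of rounds polynomial in $1/\varepsilon$, the last iterate is within $\varepsilon$ of equilibrium in expectation.

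The proof turns the linkage principle into a Lyapunov function: the area between the highest and the lowest bid function shrinks. This property does not follow from any regret guarantee. We exhibit a three-buyer all-pay auction with uniform private values in which our learners converge, although the auction has a collusive correlated equilibrium.

## 1 Introduction

Suppose that $N$ symmetric buyers meet repeatedly in a sealed-bid auction, and that each adjusts their own bid function in the direction of higher payoff. Their signals may be correlated, and the value of the item to one buyer may depend on what the others know. Auction theory predicts the symmetric equilibrium of Milgrom and Weber [17]. We ask:

> *Do buyers who learn independently of each other arrive at this equilibrium, and if so, why?*

Experiments suggest that they do, across many auction formats and value models [5, 12]. The usual sufficient conditions for convergence, however, fail already in the first-price auction with independent private values (IPV) [7].

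Ahunbay and Bichler [1] approach the problem through Bayesian coarse correlated equilibria (BCCE). In the IPV model, they prove that no-regret learning approaches equilibrium on average in all-pay auctions, and in first-price auctions with strictly concave priors. Their theorems concern *self-play*, in which all buyers use the same bid function in every round. They observe that convergence occurs far more widely than no-regret learning explains. They suggest that the explanation lies in further equilibrium constraints which learning algorithms satisfy.

Correlated signals and common values add a new difficulty. Winning is informative, and what it reveals depends on how each opponent currently bids. To our knowledge, no global convergence theorem for independent learners was known in this setting.

### 1.1 Contributions

Our main result is such a theorem. A monotone bid function on a grid is described by the threshold types at which the bid goes up. Each buyer runs projected gradient ascent on their own expected utility as a function of their own thresholds.

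**Theorem (informal; Theorem 4.5).** *From any initial strategies, each buyer's last iterate comes arbitrarily close to the canonical equilibrium as the discretisation is refined, in*

1. *first-price auctions with affiliated signals, interdependent values, and risk-neutral or risk-averse buyers;*
2. *all-pay auctions with interdependent values and independent or moderately affiliated signals;*
3. *pay-as-bid and all-pay position auctions with independent private values, including multi-unit auctions with unit demand.*

*For a fixed auction, accuracy $\varepsilon$ takes $\mathrm{poly}(1/\varepsilon)$ rounds, even if buyers observe only their own signal, bid and realised utility.*

We assume neither concavity of the prior nor symmetry of play. The learning rule has four requirements:

- The buyers use the same step size.
- Only a short interval of types may share a single bid. This is a discrete form of the restriction to strictly increasing strategies discussed in [1]. It still allows all types to bid almost zero.
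- Signals are measured on a specific scale, which is the quantile scale when they are independent.
- In the first-price auction, strategies do not overbid.

The proof has two parts. We first show that the buyers become alike. A version of the linkage principle for *asymmetric, off-equilibrium* profiles implies that the area between the highest and lowest bid functions decreases. We then show that nearly symmetric buyers are driven between the bid functions $(1\pm\theta)\beta$, where $\beta$ is the equilibrium and $\theta$ is small.

The first part compares different buyers in the same round, which a regret bound cannot do. Our second result shows that an ingredient beyond regret is necessary.

**Theorem (informal; Theorem 5.1).** *There is a three-buyer all-pay auction with i.i.d. uniform values which has a correlated equilibrium, in strictly increasing bid functions, with lower revenue than its unique Bayes–Nash equilibrium.*

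Our convergence theorem applies to this auction. Yet no family of deviation constraints, however large, singles out its equilibrium.

### 1.2 Related Work

Milgrom and Weber [17] derive the symmetric equilibrium of the affiliated model. McAdams [16] proves its uniqueness among monotone pure strategies, allowing risk aversion. Krishna and Morgan [13] treat affiliated all-pay auctions. Chawla and Hartline [9] prove uniqueness in symmetric IPV rank-based auctions by comparing two buyers between crossings of their bid functions. Our first potential is a dynamic counterpart of their argument.

Known convergence results for Bayesian first-price auctions concern independent private values. Feng et al. [10] treat mean-based learners with a uniform prior and an exploration phase. Closest to our work, Bichler, Hierhager and Höhener [6] prove last-iterate convergence of *symmetric* gradient play, including IPV first-price auctions with non-concave priors. Heymann [11] analyses symmetric fictitious play with two buyers and discrete independent values, and notes the lack of a convergence guarantee for correlated values.

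Another line of work strengthens the regret guarantees of gradient ascent [2, 3, 4]. Bürgermeister et al. [8] extend it to Bayesian games and give numerical evidence of convergence in IPV first-price auctions. Pavlov [18] finds correlated equilibria with higher buyer payoffs in complete-information all-pay auctions with three or more buyers. Theorem 5.1 is a Bayesian analogue in which the Nash equilibrium is unique.

We borrow several tools. Gradient ascent on bid thresholds is due to Kumar, Schneider and Sivan [15], and bid functions with slope bounded below appear in [7]. Testing projected gradient ascent against gradient fields tangent to the strategy set follows Ahunbay [2]. Our potentials are modelled on Kruzhkov's entropies for conservation laws [14].

### 1.3 Organisation of the Paper

Section 2 defines the auctions and the learning rule. Section 3 establishes the structural properties which the auctions share. Section 4 derives convergence from these properties alone. Section 5 constructs the correlated equilibrium, and Section 6 lists open questions.

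## 2 Preliminaries

**Notation.** We write $\mathbf 1$ for the all-ones vector and set $\nu(t)=\min\{t,1-t\}$. Subscripts $t,b,s_j$ on functions denote partial derivatives. Positive constants $c,C$, and those in $O(\cdot)$, depend only on the auction, including $N$ and the range of bids. They may change from line to line. All primitives are smooth up to the boundary of their domains.

### 2.1 Symmetric Auctions and their Payoff Kernels

There are $N\ge2$ buyers with types in $[0,1]$. Against monotone strategies, a bid beats opponent $j$ exactly when the type of $j$ is below some threshold $s_j$. The **payoff kernel** $u(t,b,s)$ is the expected utility of type $t$ from bid $b$ given thresholds $s\in[0,1]^{N-1}$, multiplied by the density of $t$. It is symmetric in the coordinates of $s$. We consider three families.

**(FP) First-price auctions.** Types have a symmetric positive density $f$ on $[0,1]^N$. They are *affiliated*, meaning that $\log f$ is supermodular. A buyer of type $t$ facing types $z$ has value $v(t,z)$, which is symmetric and nondecreasing in $z$, with $v_t>0$ and $v(0,0)=0$. The winner gets $\phi(v-b)$ and the losers get $0$, where $\phi$ is concave, $\phi'>0$ and $\phi(0)=0$. Thus
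$$u(t,b,s)=\int_{z\le s}\phi(v(t,z)-b)\,f(t,z)\,dz .$$
We measure types on the scale for which
$$\int_{z\le t\mathbf 1}f_t(t,z)\,dz=0\qquad\text{for all }t. \tag{1}$$

Every such auction can be put in this form. Let $k(t)=\int_{z\le t\mathbf 1}f_t\big/\int_{z\le t\mathbf 1}f$, which is smooth on $[0,1]$ (substitute $z=tz'$). Relabel $t$ as $\Theta(t)\in[0,1]$, where $\Theta'(t)\propto\exp\int_0^tk$. The logarithmic derivative of the new density in the buyer's own type is $(f_t/f-k(t))/\Theta'(t)$, so (1) holds. The other assumptions are unaffected. For independent types, $\Theta$ is the distribution function.

**(AP) All-pay auctions.** Types have a symmetric positive density $f$ with uniform marginals. Values $v(t,z)\ge0$ are symmetric in $z$ and satisfy $(vf)_t>0$. The kernel is
$$u(t,b,s)=\int_{z\le s}v(t,z)f(t,z)\,dz-b .$$
The condition on $vf$ is a pointwise version of that in [13]. For independent types it says only that $v_t>0$.

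**(POS) Position auctions.** Types are independent and uniform, and type $t$ has value $v(t)\ge0$ with $v'>0$. The $j$-th highest bidder receives quantity $\gamma_j$, where $\gamma_1\ge\dots\ge\gamma_N=0$ and $\gamma_1>0$. Let $X(s)=\mathbb E\,\gamma_{1+|\{j:z_j>s_j\}|}$. The all-pay kernel is $X(s)v(t)-b$. The pay-as-bid kernel is $X(s)(v(t)-b)$, and in this case we assume $v(0)=0$.

For each kernel, define
$$m(t,b)=u_t(t,b,t\mathbf 1),\qquad a(t,b)=\sum_ju_{s_j}(t,b,t\mathbf 1),\qquad p(t,b)=-u_b(t,b,t\mathbf 1).$$
In a symmetric profile, $m$ is the marginal information rent, $a$ is the gain from outbidding further types, and $p$ is the cost of raising the bid. The **canonical equilibrium** [9, 13, 16, 17] is the continuous, increasing solution of the first-order condition
$$p(t,\beta(t))\,\beta'(t)=a(t,\beta(t))\quad(0<t<1),\qquad\beta(0)=0. \tag{2}$$

Bids lie in $[0,B]$ for a fixed $B\ge\beta(1)$. Each auction also has a **bid limit** $L(t)$. In (AP) and (POS) we take $L\equiv B$, which is no restriction. In (FP), $L(t)$ is the root in $b$ of
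$$R(t,b)=\mathbb E\big[\phi(v(t,z)-b)\mid \text{own type }t,\ \max\nolimits_jz_j=t\big].$$
This is the usual equilibrium bid in a second-price auction. With private values it is the buyer's value.

### 2.2 Learning Model

Let $\delta=B/n$ and $b_k=k\delta$. A strategy is a vector $x=(x_0,\dots,x_n)$, under which the types in $[x_k,x_{k+1})$ bid $b_k$. Let $\ell_k=\min(\{t:L(t)\ge b_k\}\cup\{1\})$. Given a **pooling cap** $\rho$, the strategy set is the polytope
$$K=\{x:\ x_0=0,\ x_n=1,\ \ 0\le x_{k+1}-x_k\le\rho,\ \ x_k\ge\ell_k\ \text{ for all }k\}.$$
Throughout, $\rho$ is sufficiently small and $\delta\le\rho^{N+1}$.

Ties are broken by a priority order on the buyers. The order is independent of the current types, but it may be random and may change between rounds. Given a profile $x\in K^N$, let $U_{i,k}(t)$ be the density-weighted expected utility of buyer $i$ of type $t$ from the bid $b_k$. It is an average of the functions $u(t,b_k,s)$ over vectors $s$ with $s_j\in\{x_{j,k},x_{j,k+1}\}$. The expected utility of buyer $i$ is $\sum_k\int_{x_{i,k}}^{x_{i,k+1}}U_{i,k}(t)\,dt$, and its gradient is
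$$g_{i,k}=U_{i,k-1}(x_{i,k})-U_{i,k}(x_{i,k}),\qquad 0<k<n .$$

**Definition 2.1.** In **gradient learning** with step size $\eta\in(0,1]$, each buyer $i$ starts from any $x_i^0\in K$ and sets
$$x_i^{\tau+1}=\operatorname{proj}_K\big(x_i^\tau+\eta\,\hat g_i^\tau\big).$$
The projection is Euclidean. Conditional on the past, the estimate $\hat g_i^\tau$ satisfies
$$\|\mathbb E\hat g_i^\tau-g_i(x^\tau)\|_1\le\rho,\qquad \eta\,\mathbb E\|\hat g_i^\tau\|_2^2\le\rho. \tag{3}$$

**Example 2.2 (full feedback).** We have $|g_{i,k}|\le C\big(\delta+\sum_j(x_{j,k+1}-x_{j,k-1})\big)$, so $\|g_i\|_2^2=O(\rho)$. Exact gradients therefore satisfy (3) with a small constant $\eta$.

**Example 2.3 (bandit feedback).** With probability $\delta^2$, each buyer explores by placing a uniformly random bid. To estimate $U_{i,k}(t)$, fix an interval of length $\delta^2$ in $[0,1]$ containing $t$. If the buyer explored, bid $b_k$, and had a type in this interval, the estimate is $n\delta^{-4}$ times the realised utility. Otherwise it is $0$. Each estimate has bias $O(\delta^2)$ and second moment $O(\delta^{-5})$. The resulting $\hat g_i$ has $\ell_1$-bias $O(\delta)$ and second moment $O(\delta^{-6})$, so (3) holds with $\eta=\delta^7$.

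## 3 Structural Properties of Symmetric Auctions

The convergence proof uses only (2) and the following properties.

**Definition 3.1.** An auction with a smooth symmetric kernel and a continuous, nondecreasing bid limit $L\ge\beta$ is **regular** if:

- **(A1) Linkage.** Whenever $0\le b\le L(\min\{t,\min_js_j\})$,
$$\begin{aligned}u_t(t,b,s)&\ge m(t,b)&&\text{if }s\ge t\mathbf 1,\\ u_t(t,b,s)&\le m(t,b)-c\,\nu(t)^{N-2}\,(t-\min\nolimits_js_j)&&\text{if }s\le t\mathbf 1.\end{aligned}$$
- **(A2) Monotonicity.** The functions $m$ and $p$ are nondecreasing in $b$, and $a$ is nonincreasing in $b$.
- **(A3) Non-degeneracy.** We have $p(t,b)\ge ct^{N-1}$, $\beta(t)\le Ct$ and $\beta'(t)\ge c\,\nu(t)^{N-1}$.

Condition (A1) says that the most aggressive buyer has a higher marginal rent than in a symmetric profile, and the least aggressive buyer has a lower one. With independent types this holds because $u_t$ increases in $s$. Under affiliation $u_t$ need not increase in $s$, but on the scale (1) the comparison with the diagonal still holds.

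We use two facts about affiliated random variables [17, Theorems 5 and 23]. Condition on a box, some of whose sides may be single points. Then any two nondecreasing functions are nonnegatively correlated. Moreover, the expectation of a nondecreasing function is nondecreasing in the endpoints of the box.

**Lemma 3.2 (Linkage Lemma).** *Every auction in (FP) satisfies (A1).*

*Proof.* Fix $t,b,s$ as in (A1), and let $r_0=\min\{t,\min_js_j\}$. By continuity we may assume $r_0>0$. All expectations below are conditional on own type $t$. The functions
$$\omega(z)=\phi(v(t,z)-b),\qquad \xi(z)=f_t(t,z)/f(t,z)$$
are nondecreasing, the second by affiliation. Put $J(s)=\int_{z\le s}\omega\xi f$ and $Z(s)=\int_{z\le s}\xi f$. Then
$$u_t(t,b,s)=\int_{z\le s}\phi'(v-b)\,v_t\,f\,dz+J(s).$$
The first integrand is at least $c$. For $s\le t\mathbf 1$, the set $\{z\le t\mathbf 1\}\setminus\{z\le s\}$ has volume at least $t^{N-2}(t-\min_js_j)$. It therefore suffices to show that $J(s)\ge J(t\mathbf 1)$ if $s\ge t\mathbf 1$, and that $J(s)\le J(t\mathbf 1)$ if $s\le t\mathbf 1$.

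For $s'\ge r_0\mathbf 1$, consider the face $F_j(s')=\{z\le s':z_j=s'_j\}$, and let $\omega_j(s')=\mathbb E[\omega\mid F_j(s')]$. The derivatives $\partial_jJ$ and $\partial_jZ$ are integrals over this face. The two facts above give
$$\partial_jJ(s')\ge\omega_j(s')\,\partial_jZ(s'),\qquad \omega_j(s')\ge R(r_0,b)\ge0. \tag{4}$$

Suppose that $s\ge t\mathbf 1$. For every $s'\ge t\mathbf 1$, condition (1) gives $\mathbb E[\xi\mid F_j(s')]\ge\mathbb E[\xi\mid z\le t\mathbf 1]=0$. Hence $\partial_jZ(s')\ge0$. By (4), $J$ is nondecreasing on $\{s'\ge t\mathbf 1\}$, as required.

Suppose that $s\le t\mathbf 1$. Follow the path $s(r)=s\vee r\mathbf 1$ for $r\in[r_0,t]$. The coordinates that move all equal $r$, so by symmetry they share a common value $\bar\omega(r)$ of $\omega_j(s(r))$. A smallest coordinate of $s$ moves throughout, which shows that $\bar\omega$ is nonnegative and nondecreasing. Also $Z(s(r))\le0=Z(t\mathbf 1)$, because $\mathbb E[\xi\mid z\le s(r)]\le\mathbb E[\xi\mid z\le t\mathbf 1]$. By (4) and integration by parts,
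$$J(t\mathbf 1)-J(s)\ge\int_{r_0}^t\bar\omega\,dZ(s(r))=-\bar\omega(r_0)Z(s)-\int_{r_0}^tZ(s(r))\,d\bar\omega\ge0.\qquad\square$$

**Proposition 3.3.** *All auctions in (FP), (AP) and (POS) are regular.*

*Proof.* **(FP).** Lemma 3.2 gives (A1). The function $a$ decreases in $b$ because $\phi$ increases. The function $p=\int_{z\le t\mathbf 1}\phi'(v-b)f$ is nondecreasing in $b$ because $\phi$ is concave. Further,
$$m_b=\int_{z\le t\mathbf 1}\big[-\phi''(v-b)\,v_t-\phi'(v-b)\,\xi\big]f\,dz\ge0,$$
since $-\phi'(v-b)$ and $\xi$ are nondecreasing in $z$, and $\xi$ has mean zero on this box. This proves (A2).

For $t'>t$, affiliation and $v_t>0$ give $R(t',b)-R(t,b)\ge c(t'-t)$. Also $c\le-R_b\le C$. Hence $L$ is continuous and $L(t')-L(t)\ge c(t'-t)$. Moreover $L(t)\le v(t,t\mathbf 1)\le Ct$.

Up to factors bounded above and below, $p$ equals $t^{N-1}$ and $a$ equals $t^{N-2}(L(t)-b)$. Since $\beta$ increases, (2) shows that $D=L-\beta$ is nonnegative and that $cD/t\le\beta'\le CD/t$. Thus $dD\ge(c-CD/t)\,dt$. Multiplying by $t^C$ and integrating gives $D\ge ct$, and so $\beta'\ge c$. This proves (A3).

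**(AP).** Here $u_t=\int_{z\le s}(vf)_t$ has a positive integrand, which gives (A1) as in Lemma 3.2. The functions $m$, $a$ and $p=1$ do not depend on $b$. Since $vf\ge ct$, we have $ct^{N-1}\le\beta'=a\le C$.

**(POS).** Here $u_t=v'(t)X(s)$, and $X$ is multilinear and nondecreasing. Some difference $\gamma_l-\gamma_{l+1}$ is positive, so $\partial_jX\ge c\,\nu(t)^{N-2}$ when the other coordinates equal $t$. This gives (A1), and (A2) is immediate.

Let $\bar X(t)=X(t\mathbf 1)$. With all-pay payments, $p=1$ and $\beta'=v\bar X'$, which gives (A3). With pay-as-bid payments, $p=\bar X\ge\gamma_1t^{N-1}$ and
$$v(t)-\beta(t)=\frac1{\bar X(t)}\int_0^t\bar Xv'\ge ct .$$
The last step holds because $\bar X$ is a nonnegative polynomial of degree less than $N$, so that $\int_0^t\bar X\ge ct\bar X(t)$. Now (A3) follows from $\beta\le v$ and $\beta'=\bar X'(v-\beta)/\bar X$. $\square$

Set $\beta^{-1}(b)=1$ for $b\ge\beta(1)$. By (A3), $\beta(t')-\beta(t)\ge c(t'-t)^N$ for $t'>t$. Since $\delta\le\rho^{N+1}$,
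$$\beta^{-1}(b+2\delta)-\beta^{-1}(b)\le\rho\qquad\text{for all }b\ge0. \tag{5}$$
In particular, $K$ contains the rounded equilibrium $(\beta^{-1}(b_k))_k$.

## 4 Convergence of Gradient Learning

Fix a regular auction. We construct two potentials. One measures the disagreement between the buyers, and the other measures the distance to equilibrium.

### 4.1 From Discrete Steps to Integrals

Let $0<\varepsilon\le1$. Consider a function $\Phi(x)=\delta\sum_{0<k<n}e_k(x_{1,k},\dots,x_{N,k})$, and write $w=\nabla\Phi/\delta$. We call $\Phi$ an **$\varepsilon$-potential** if:

- each $e_k$ is convex, with partial derivatives in $[-1,1]$ and a $(C/\varepsilon)$-Lipschitz gradient;
- $x-\frac\varepsilon2w(x)\in K^N$ for every $x\in K^N$.

**Lemma 4.1.** *For an $\varepsilon$-potential, conditional on the past,*
$$\mathbb E\,\Phi(x^{\tau+1})\le\Phi(x^\tau)+\eta\delta\big(\langle w(x^\tau),g(x^\tau)\rangle+C\rho/\varepsilon\big).$$

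*Proof.* Write $x,x'$ for the two iterates. The projection satisfies $\langle x+\eta\hat g-x',y-x'\rangle\le0$ for all $y\in K^N$. Taking $y=x'-\frac\varepsilon2w(x')$ gives $\langle w(x'),x'-x\rangle\le\eta\langle w(x'),\hat g\rangle$. By convexity and $\|x'-x\|_2\le\eta\|\hat g\|_2$,
$$\Phi(x')-\Phi(x)\le\delta\langle w(x'),x'-x\rangle\le\eta\delta\big(\langle w(x),\hat g\rangle+C\eta\|\hat g\|_2^2/\varepsilon\big).$$
Take expectations and apply (3). $\square$

To evaluate $\langle w,g\rangle$, we interpolate each strategy linearly to a nondecreasing function $x_i:[0,B]\to[0,1]$ with $x_i(b_k)=x_{i,k}$. We write $u^i(b)$ and $u_t^i(b)$ for the values of $u$ and $u_t$ at $(x_i(b),b,x_{-i}(b))$. Integrals without limits are over $b\in[0,B]$.

**Lemma 4.2.** *Let $w:[0,B]\to[-1,1]$ be absolutely continuous, with $w(0)=w(B)=0$ and total variation $O(1/\varepsilon)$. Then*
$$\sum_{0<k<n}w(b_k)\,g_{i,k}=\int w\,u_t^i\,dx_i+\int u^i\,dw+O(\rho/\varepsilon).$$

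*Proof.* After regrouping, the left side equals
$$\sum_{k=0}^{n-1}\Big[w\,U_{i,k}(x_i)\Big]_{b_k}^{b_{k+1}}=\sum_{k=0}^{n-1}\int_{b_k}^{b_{k+1}}\big(w\,U'_{i,k}(x_i)\,dx_i+U_{i,k}(x_i)\,dw\big).$$
On $[b_k,b_{k+1}]$, the pooling cap gives $U_{i,k}(x_i)=u^i+O(\rho)$ and $U'_{i,k}(x_i)=u^i_t+O(\rho)$. $\square$

### 4.2 The Buyers Become Symmetric

Let $x^+=\max_ix_i$ and $x^-=\min_ix_i$, and let $A(x)=\max_b(x^+(b)-x^-(b))$. Our first potential is a smoothed version of the area between $x^+$ and $x^-$. For $z\in\mathbb R^N$, put
$$S(z)=\varepsilon\log\Big(\frac1N\sum_i\exp(z_i/\varepsilon)\Big),\qquad e(z)=S(z)+S(-z),$$
and define $\Phi_1(x)=\delta\sum_ke(x_{1,k},\dots,x_{N,k})$. Since $S$ lies between the mean and the maximum, $0\le\Phi_1\le BA$.

**Proposition 4.3.** *The function $\Phi_1$ is an $\varepsilon$-potential, and on $K^N$,*
$$\langle w,g\rangle\le-cA^N+C(\varepsilon+\rho/\varepsilon).$$

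*Proof.* The function $e$ is convex, with partial derivatives in $[-1,1]$. Its Hessian has nonpositive off-diagonal entries, and diagonal entries at most $1/\varepsilon$. So the map $z\mapsto z-\frac\varepsilon2\nabla e(z)$ preserves the coordinatewise order. It also fixes $0$ and commutes with adding multiples of $\mathbf 1$. Applied at each level $k$, it therefore preserves all the constraints of $K^N$. Hence $\Phi_1$ is an $\varepsilon$-potential.

Let $\sigma_i^\pm(b)=(\partial_iS)(\pm x(b))$. These are two probability vectors, and they agree at $b=0$ and $b=B$. Lemma 4.2 with $w_i=\sigma_i^+-\sigma_i^-$ gives
$$\langle w,g\rangle=I^+-I^-+O(\rho/\varepsilon),\qquad I^\pm=\sum_i\int\big(\sigma_i^\pm u_t^i\,dx_i+u^i\,d\sigma_i^\pm\big).$$
We estimate $I^+$. Write $\sigma_i=\sigma_i^+$ and $\Delta_i=x^+-x_i$. Since $\sigma_i\le\exp(-\Delta_i/\varepsilon)$ and $d\sigma_i=\sigma_i(dx_i-\sum_j\sigma_jdx_j)/\varepsilon$, we have
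$$\sigma_i\Delta_i=O(\varepsilon),\qquad\sigma_i\Delta_i^2=O(\varepsilon^2),\qquad|d\sigma_i|\le\frac{\sigma_i}\varepsilon\sum_jdx_j. \tag{6}$$

*The terms in $d\sigma_i$.* Let $x_{(1)}\ge\dots\ge x_{(N)}$ be the ordered thresholds at $b$, and let $*$ denote a buyer whose threshold is $x^+$. Define
$$\alpha(b)=(u_t-u_{s_1})\big(x_{(1)},b,(x_{(2)},\dots,x_{(N)})\big).$$
This function has total variation $O(1)$, because each $x_{(j)}$ is monotone in $b$.

By symmetry of the kernel, $u^i$ is obtained from $u^*$ by exchanging the two arguments $x^+$ and $x_i$. For $i\ne *$ we also have $0\le x_{(2)}-x_i\le\Delta_i$. Taylor's theorem therefore gives
$$u^i=u^*-\alpha\Delta_i+O(\Delta_i^2).$$
Using $\sum_id\sigma_i=0$, the bounds (6), and $dS(x)=\sum_i\sigma_idx_i$, we obtain
$$\sum_i\int u^id\sigma_i=\int\alpha\sum_ix_i\,d\sigma_i+O(\varepsilon)=\int\alpha\;d\Big(\sum_i\sigma_ix_i-S(x)\Big)+O(\varepsilon).$$
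Both $\sum_i\sigma_ix_i$ and $S(x)$ are within $O(\varepsilon)$ of $x^+$. Integration by parts shows that the whole expression is $O(\varepsilon)$.

*The terms in $dx_i$.* We have $u_t^i=u_t^*+O(\Delta_i)$. By (6), these terms sum to $\int u_t^*\,dS(x)+O(\varepsilon)$.

Only cells $[b_k,b_{k+1}]$ on which some $x_j$ moves contribute. On such a cell $\ell_k<1$, and hence $b_k\le L(\ell_k)\le L(x^-(b))$. We may thus apply (A1) at the bid $b_k$, which gives
$$u_t^*\le H+O(\delta),\qquad H(b)=m(x^+,b)-c\,\nu(x^+)^{N-2}(x^+-x^-).$$
The measure $dS(x)$ is nonnegative, $H$ has total variation $O(1)$, and $S(x)=x^++O(\varepsilon)$. Another integration by parts gives
$$I^+\le\int H\,dx^++O(\varepsilon+\delta).$$

The same steps apply to $I^-$, with the thresholds in increasing order and $-S(-x)$ in place of $S(x)$. The first inequality in (A1) then gives
$$I^-\ge\int m(x^-,b)\,dx^--O(\varepsilon+\delta).$$

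*Comparison.* The function $x^+$ reaches each level $t$ at a bid no higher than $x^-$ does. Since $m$ is nondecreasing in the bid, $\int m(x^+,b)\,dx^+\le\int m(x^-,b)\,dx^-$.

Finally, let $b'$ attain the maximum $A$, and let $r=x^-(b')$. Then $x^-\le r$ on $[0,b']$, so
$$\int\nu(x^+)^{N-2}(x^+-x^-)\,dx^+\ge\int_r^{r+A}\nu(t)^{N-2}(t-r)\,dt\ge(A/3)^N.$$
The last step keeps only the middle third of the interval. Combining the estimates proves the claim. $\square$

### 4.3 Nearly Symmetric Buyers Approach the Equilibrium

Fix a buyer $i$ and $\theta\in(0,\frac12]$. The bid functions $(1-\theta)\beta$ and $(1+\theta)\beta$ have thresholds
$$\overline\psi(b)=\beta^{-1}\Big(\frac b{1-\theta}\Big)\ \ge\ \underline\psi(b)=\beta^{-1}\Big(\frac b{1+\theta}\Big).$$
These functions are absolutely continuous. By (5), they increase by at most $\rho$ on each cell. Let $h(z)=0$ for $z\le0$ and $h'(z)=\min\{z/\varepsilon,1\}$ for $z\ge0$. Define
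$$\Phi_2(x)=\delta\sum_k\Big[h\big(x_{i,k}-\overline\psi(b_k)\big)+h\big(\underline\psi(b_k)-x_{i,k}\big)\Big].$$

As a function of $b$, the summand has bounded total variation, so $\Phi_2$ equals its integral up to $O(\delta)$. Let $\lambda_i$ be the bid function of buyer $i$. The area between two monotone graphs can be computed along either axis, and $\int(\overline\psi-\underline\psi)\,db\le2\theta B$. Therefore
$$\int_0^1|\lambda_i-\beta|\,dt\le\int|x_i-\beta^{-1}|\,db+\delta\le\Phi_2+C(\varepsilon+\theta+\delta). \tag{7}$$

**Proposition 4.4.** *The function $\Phi_2$ is an $\varepsilon$-potential, and on $K^N$,*
$$\langle w,g\rangle\le-c\,\theta\,\Phi_2^N+C\big(\varepsilon+(A+\rho)/\varepsilon\big).$$

*Proof.* Write $x=x_i$. The gradient is the sum of two parts with disjoint supports, each of the form $\chi(x-\psi)$. In the first, $\psi=\overline\psi$ and $\chi(z)=h'(z)$. In the second, $\psi=\underline\psi$ and $\chi(z)=-h'(-z)$. Both parts vanish at $b=0$ and $b=B$.

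The expression $x-\varepsilon\chi(x-\psi)$ is nondecreasing in $x$ and in $\psi$, and adding a constant to both adds the same constant to it. Its increments therefore lie in $[0,\rho]$. It is at least $\min\{x,\overline\psi\}$, and $\overline\psi(b_k)\ge\ell_k$. So it defines an element of $K$. Averaging over the two parts shows that $\Phi_2$ is an $\varepsilon$-potential.

Now let $w=\chi(x-\psi)$ be one of the parts. The function $\bar u(t,b)=u(t,b,t\mathbf 1)$ has $\bar u_t=m+a$ and $\bar u_b=-p$. In Lemma 4.2, replace the opponents' thresholds by $x$, at a cost of $O(A/\varepsilon)$. Integration by parts gives
$$\sum_kw(b_k)g_{i,k}=-\int w\,\big[a(x,b)\,dx-p(x,b)\,db\big]+O\big((A+\rho)/\varepsilon\big). \tag{8}$$

*Replacing $x$ by $\psi$.* Let $Q(b)=\int_0^{x-\psi}\chi(r)\,a(\psi+r,b)\,dr$, which vanishes at $0$ and $B$. Its differential is
$$dQ=w\,a(x,b)(dx-d\psi)+\int_0^{x-\psi}\chi(r)\big[a_t(\psi+r,b)\,d\psi+a_b(\psi+r,b)\,db\big]dr.$$
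In the range of integration, $\chi(r)=w$ unless $|r|\le\varepsilon$. We may thus replace $\chi(r)$ by $w$, at a cost of $O(\varepsilon)(d\psi+db)$.

Equality of the mixed partials of $\bar u$, together with (A2), gives $a_b=-p_t-m_b\le-p_t$. Since $w\cdot(x-\psi)\ge0$, it follows that
$$dQ\le w\big[a(x,b)\,dx-p(x,b)\,db\big]-w\big[a(\psi,b)\,d\psi-p(\psi,b)\,db\big]+O(\varepsilon)(d\psi+db).$$
Integrating, we see that the main term in (8) is at most
$$-\int w\,\big[a(\psi,b)\,\psi'-p(\psi,b)\big]\,db+O(\varepsilon). \tag{9}$$

*The sign of the bracket.* Let $t=\psi(b)$. We have $b\le Ct$ by (A3). There are three cases.

- If $\psi=\overline\psi$, then $w\ge0$, and $w=0$ where $t=1$. Where $t<1$, we have $b=(1-\theta)\beta(t)$. By (A2) and (2), the bracket is at least $p(t,\beta(t))\,\theta/(1-\theta)$.
- If $\psi=\underline\psi$ and $t<1$, then $w\le0$, and in the same way the bracket is at most $-p(t,\beta(t))\,\theta/(1+\theta)$.
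- If $\psi=\underline\psi$ and $t=1$, then $w\le0$ and the bracket equals $-p(1,b)$.

By (A3), in every case $w$ times the bracket is at least $c\,\theta\,|w|\,b^{N-1}$.

Now add the two parts, and let $w$ denote their sum. Since $|w|\le1$, we have $\int|w|b^{N-1}db\ge\frac1N(\int|w|\,db)^N$. Since $h(z)\le h'(z)$ for $z\le1$, we have $\Phi_2\le\int|w|\,db+O(\delta)$. Together with (8) and (9), these bounds prove the claim. $\square$

### 4.4 Distance Bounds for the Last Iterate

**Theorem 4.5.** *Fix a regular auction, in particular any auction in (FP), (AP) or (POS). There are $C,\rho_0>0$ such that the following holds whenever $\rho\le\rho_0$ and $\delta\le\rho^{N+1}$. Under gradient learning from any initial profile, the bid function $\lambda_i^\tau$ of every buyer $i$ satisfies*
$$\mathbb E\int_0^1|\lambda_i^\tau(t)-\beta(t)|\,dt\le C\rho^{1/(8N^2(N+1))}\qquad\text{for every }\tau\ge\frac1{\eta\delta\rho}.$$

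*Proof.* We use the following observation twice. Suppose that a sequence in $[0,C]$ increases by at most $C\eta\delta\mu$ per round, and decreases by at least $\eta\delta\mu$ whenever it exceeds $z$. Then it falls to $z$ or below within $C/(\eta\delta\mu)$ rounds, and stays below $z+C\mu$ afterwards.

Let $\zeta=\rho^{1/(4N^2)}$ and $\theta=\zeta^{1/(2N+2)}$. Use $\varepsilon=\sqrt\rho$ in $\Phi_1$ and $\varepsilon=\sqrt\zeta$ in $\Phi_2$. Let $D_\tau,E_\tau,A_\tau$ be the expectations of $\Phi_1,\Phi_2,A$ at $x^\tau$. Lemma 4.1, Propositions 4.3 and 4.4, and Jensen's inequality give
$$D_{\tau+1}\le D_\tau-\eta\delta\big(cA_\tau^N-C\sqrt\rho\big), \tag{10}$$
$$E_{\tau+1}\le E_\tau-\eta\delta\big(c\,\theta E_\tau^N-C\sqrt\zeta-CA_\tau/\sqrt\zeta\big). \tag{11}$$

We have $D_\tau\le BA_\tau$ and $\sqrt\rho=\zeta^{2N^2}$. Applied to (10) with $\mu=\sqrt\rho$, the observation gives $D_\tau\le C\zeta^{2N}$ for all $\tau\ge\tau_1=C/(\eta\delta\sqrt\rho)$.

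Next let $Y_\tau=E_\tau+\zeta^{-N}D_\tau$. Since $A_\tau\le\zeta+\zeta^{1-N}A_\tau^N$, we have $A_\tau/\sqrt\zeta\le\sqrt\zeta+\zeta^{1/2-N}A_\tau^N$. For small $\zeta$, adding $\zeta^{-N}$ times (10) to (11) absorbs the last term, and leaves
$$Y_{\tau+1}\le Y_\tau-\eta\delta\big(c\,\theta E_\tau^N-C\sqrt\zeta\big).$$
For $\tau\ge\tau_1$ we have $0\le Y_\tau-E_\tau\le C\zeta^N$. As $\sqrt\zeta=\theta^{N+1}$, the observation with $\mu=\sqrt\zeta$ gives $Y_\tau\le C\theta$ after a further $C/(\eta\delta\sqrt\zeta)$ rounds. For small $\rho$, the total number of rounds is at most $1/(\eta\delta\rho)$. The theorem follows from (7). $\square$

With full feedback, the bound holds without the expectation. With bandit feedback, we take $\delta$ of order $\rho^{N+1}$ and $\eta=\delta^7$, so the number of rounds is still polynomial in the inverse accuracy. Bids and densities are bounded, so the same estimate holds for the squared Wasserstein-2 distance used in [1]. We have not optimised the exponent.

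## 5 An Auction with Non-Unique Correlated Equilibria

We use the most demanding notion of correlated equilibrium. A mediator who does not know the values draws a profile of bid functions and tells each buyer their entire function. Every type must find it optimal to obey. Any such distribution is also a Bayesian correlated equilibrium, and hence a BCCE, in the sense of [1].

**Theorem 5.1.** *There is $c>0$ such that the following holds for all sufficiently large $V$. The single-item all-pay auction with three buyers and values i.i.d. uniform on $[V,V+1]$ has a correlated equilibrium in strictly increasing bid functions, whose revenue is at most $1-c$ times that of the canonical equilibrium.*

*Proof.* Rescale the values to $v(t)=1+t/V$, with $t$ uniform on $[0,1]$.

*The mediator.* Consider the cubic form
$$T(y)=-\tfrac{37}3y_0^3+y_0^2y_1+y_0(20y_1^2+40y_1y_2-25y_2^2)-\tfrac{35}3y_1^3-34y_1^2y_2+22y_1y_2^2 .$$
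It satisfies $T(\mathbf 1)=0$ and $\nabla T(\mathbf 1)=0$. Fix a small $\kappa>0$ and let $\pi=(1-2\kappa,\kappa,\kappa)$. Then fix $\mu>0$ so small that all ten coefficients of
$$P(y)=(\pi\cdot y)^3+3\kappa\mu\,T(y)$$
are positive. It follows that $P(y)=\mathbb E[y_{s_1}y_{s_2}y_{s_3}]$ for an exchangeable distribution of messages $s_1,s_2,s_3\in\{0,1,2\}$ with marginal $\pi$.

The mediator sends $s_i$ to buyer $i$. Suppose that a bid beats a fraction $y_j$ of the types with message $j$, for each $j$. A buyer with message $s$ then wins with this bid with probability
$$W_s(y)=\frac{\partial_sP(y)}{3\pi_s}=(\pi\cdot y)^2+\frac{\kappa\mu}{\pi_s}\,\partial_sT(y).$$

*The bid functions.* For $q$ near $0.9$, follow the polygonal path
$$(0,0,0)\to(q,0,0)\to(q,1,0)\to(q,1,1)\to(1,1,1).$$
On each segment exactly one coordinate $y_j$ moves. Define $b$ along the path by $b=0$ at the start and $db=v(y_j)\,dW_j$. Let type $y_j$ with message $j$ bid $b$. At the junction, type $q$ with message $0$ may take either of its two bids. The coefficients of $P$ are positive, so $b$ is continuous and strictly increasing along the path. Hence the three bid functions are strictly increasing.

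*Incentives.* Bids above the end of the path are never profitable. Define $\Pi_s$ along the path by $\Pi_s=0$ at the start and $d\Pi_s=v(y_s)\,dW_s-db$. It is constant on each segment where $y_s$ moves. Type $t$ with message $s$, bidding at a point of the path, earns
$$v(t)W_s-b=\Pi_s+\int\big(v(t)-v(y_s)\big)\,dW_s,$$
where the integral runs up to that point. This integral is maximal, and nonnegative, at the recommended bid. It therefore suffices that $\Pi_s$ attains its maximum on every segment where $y_s$ moves.

Put $T_0=0$ and
$$\begin{aligned}T_1=\partial_1T&=y_0^2+40y_0y_1+40y_0y_2-35y_1^2-68y_1y_2+22y_2^2,\\ T_2=\partial_2T&=40y_0y_1-50y_0y_2-34y_1^2+44y_1y_2 .\end{aligned}$$
On a segment where $y_j$ moves, the derivative of $\Pi_s/\mu$ equals that of $T_s-T_j$, up to an error $O(\kappa+1/(\mu V))$ with an absolute constant. For $q=0.9$ and without this error, we obtain the following functions.

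| Segment | $\Pi_0/\mu$ | $\Pi_1/\mu$ | $\Pi_2/\mu$ |
|---|---|---|---|
| $(r,0,0)$, $0\le r\le0.9$ | $0$ | $r^2$ | $0$ |
| $(0.9,r,0)$, $0\le r\le1$ | $35r^2-36r$ | $0.81$ | $r^2$ |
| $(0.9,1,r)$, $0\le r\le1$ | $r-1$ | $0.81-31r+22r^2$ | $1$ |
| $(r,1,1)$, $0.9\le r\le1$ | $0$ | $r^2+80r-81$ | $10-10r$ |

Each $\Pi_s$ is maximal exactly on the segments where $y_s$ moves, and it leaves these segments with nonzero slope. These properties survive a small $C^1$ perturbation on each segment, provided that the two flat parts of $\Pi_0$ stay at the same height.

For general $q$, the difference between these two heights of $\Pi_0/\mu$ is $10q-9+O(\kappa+1/(\mu V))$. For small $\kappa$ and large $V$, the intermediate value theorem gives a root $q$ close to $0.9$. With this $q$, we have a correlated equilibrium.

*Revenue.* Every buyer earns at least $0$, and a buyer with message $2$ earns at least $\mu/2$. The revenue is thus at most $1+1/V-3\kappa\mu/2$. The canonical equilibrium raises the expected second-highest value, which is at least $1$. Take $c=\kappa\mu$. $\square$

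The canonical equilibrium is the only Bayes–Nash equilibrium of this auction [9], and gradient learners approach it by Theorem 4.5. On the other hand, consider a history which plays the $27$ profiles above with the right frequencies. It has vanishing regret against every rule for modifying bid functions, and it stays away from equilibrium. Convergence in the generality of Theorem 4.5 therefore cannot be derived from a uniqueness theorem for any regret-based equilibrium notion of the continuous auction.

The example is consistent with the theorems of [1], which assume symmetric play and a value range starting at $0$.

## 6 Future Directions & Open Questions

Our analysis uses the pooling cap to control ties, and the scale (1) to make the linkage inequality compatible with the projection. We do not know whether either can be dropped. We also do not know whether convergence survives substantially different step sizes.

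Theorem 4.5 does not cover Hedge or dual averaging, which are used in much of the experimental work. Theorem 5.1 shows that a general proof for these algorithms would also need more than their regret guarantees. A natural first question is whether they, too, shrink the area between the buyers' bid functions.
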